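\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{The Hauptvermutung for polyhedra in expansions of the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the expansions of the real field give rise to exactly three classifications of compact polyhedra up to definable homeomorphism. Two of them are the piecewise linear and the topological one. The third lies strictly between these, and is shared by all structures which do not define $\Z$ and whose open core is not o-minimal. In particular, if two compact polyhedra are homeomorphic in some structure not defining $\Z$, then they are homeomorphic in $(\R,+,\cdot,2^{\Z})$.
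\end{abstract}

\maketitle

\section{Introduction}

Let $\cR$ be an expansion of the real field $\Rbar=(\R,+,\cdot)$. Definability is always with parameters. Compact polyhedra are semialgebraic, hence definable in $\cR$, and we call two of them \emph{$\cR$-homeomorphic} if $\cR$ defines a homeomorphism between them. The following theorem is due to Shiota and Yokoi \cite{SY} in the subanalytic case and to Shiota \cite[Chapter III]{Sh} in general.

\begin{fact}[o-minimal Hauptvermutung]\label{shiota}
If $\cR$ is o-minimal, then $\cR$-homeomorphic compact polyhedra are PL homeomorphic.
\end{fact}

The graph of a homeomorphism between compact sets is closed. So Fact \ref{shiota} only requires o-minimality of the \emph{open core} of $\cR$, the reduct generated by the open definable sets. At the other extreme, if $\cR$ defines $\Z$ then it defines every closed set \cite[37.6]{Ke}, and $\cR$-homeomorphic just means homeomorphic.

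Let us call $\cR$ \emph{intermediate} if it does not define $\Z$ and its open core is not o-minimal. Examples are $(\Rbar,2^{\Z})$ \cite{vdD}, expansions by fast sequences \cite{FM}, and expansions by certain Cantor sets \cite{FKMS}. Miller's tameness programme \cite{Mi} asks what remains of o-minimal geometry in such structures. For the Hauptvermutung this leads to the following questions.
\begin{enumerate}
\item Does Fact \ref{shiota} hold in some intermediate structure?
\item Is there an intermediate $\cR$ such that homeomorphic compact polyhedra are always $\cR$-homeomorphic?
\item How does the relation of being $\cR$-homeomorphic depend on $\cR$?
\end{enumerate}

Classical examples show that (1) and (2) have negative answers (Theorem \ref{examples}). Our main concern is (3). We prove that all intermediate structures give the same relation (Theorem \ref{main}), with no restriction on the dimension or on the singularities of the polyhedra. Altogether we obtain:

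\begin{theorem}\label{three}
Let $X$ and $Y$ be compact polyhedra and $\cR$ an expansion of $\Rbar$. Then $X$ and $Y$ are $\cR$-homeomorphic if and only if they are
\begin{itemize}
\item PL homeomorphic, when the open core of $\cR$ is o-minimal;
\item $(\Rbar,2^{\Z})$-homeomorphic, when $\cR$ is intermediate;
\item homeomorphic, when $\cR$ defines $\Z$.
\end{itemize}
These three relations are pairwise distinct.
\end{theorem}

Thus the Hauptvermutung characterizes the structures with o-minimal open core. It also follows that the existence of a homeomorphism $h\colon X\to Y$ such that $(\Rbar,h)$ does not define $\Z$ is a transitive relation. This cannot be seen just by composing maps, because two intermediate structures may define $\Z$ together, as $(\Rbar,2^{\Z})$ and $(\Rbar,3^{\Z})$ do \cite{Hi}.

The closest earlier work on intermediate structures concerns dimension and generic smoothness \cite{FHW,HM,HW}. We know of no published treatment of questions (1)--(3). The o-minimal methods do not apply directly, since a compact definable set need not be triangulable. We shall rely instead on the next two facts. The first comes from Miller and Speissegger \cite{MS}; see \cite[Section 2]{HM} for this formulation.

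\begin{fact}\label{core}
The open core of $\cR$ is o-minimal if and only if $\cR$ defines no infinite closed discrete subset of $\R$.
\end{fact}

Taking reciprocals, we see that an intermediate structure defines the range of a sequence $1=d_0>d_1>\cdots$ tending to $0$. It then also defines the map $d_i\mapsto d_{i+1}$.

A set is $D_\Sigma$ if it is the union of an increasing definable family of compact sets. Locally closed definable sets are $D_\Sigma$, and so are their images under continuous definable maps.

\begin{fact}\label{tame}
Suppose that $\cR$ does not define $\Z$.
\begin{enumerate}
\item[(i)] A $D_\Sigma$ set with empty interior is nowhere dense \cite[Theorem D]{FHW}.
\item[(ii)] If the projection to $\R^k$ of a $D_\Sigma$ set $A\subseteq\R^k\times\R^p$ has interior, then $A$ contains the graph of a continuous definable map on a nonempty open subset of $\R^k$ \cite[Proposition 5.5]{FHW}.
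\item[(iii)] A continuous definable map on an open subset of $\R^k$ is $C^1$ on a dense open subset \cite[Theorem B]{HW}.
\item[(iv)] The upper Minkowski dimension of a nonempty compact definable set equals its topological dimension \cite[Theorem A]{HM}.
\end{enumerate}
\end{fact}

Items (i)--(iii) are stated in the sources for structures with no dense $\omega$-orderable set. Over $\Rbar$ this is equivalent to not defining $\Z$, by \cite{Hi}; see the introduction of \cite{HW}.

On the topological side we adapt two devices from the proofs of the generalized Schoenflies theorem: Mazur's infinite repetition \cite{Ma} and Brown's method for removing the nontrivial fibres of a map \cite{Br}.

\section{Two examples}

In this section we separate the three relations.

\begin{theorem}\label{examples}
\begin{enumerate}
\item There are compact polyhedra which are $\cS$-homeomorphic for every intermediate $\cS$ but are not PL homeomorphic.
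\item There are homeomorphic compact polyhedra which are $\cR$-homeomorphic only if $\cR$ defines $\Z$.
\end{enumerate}
\end{theorem}

We need a definable form of Mazur's argument; compare Kwun \cite{Kw} and Stallings \cite{St}. For a compact set $B$ let $cB=\{(sb,s):b\in B,\ 0\le s\le1\}\cup\{0\}$ be the cone with base $B$. A \emph{cone neighbourhood} in a space $P$ is an embedded copy of some $cB'$ whose \emph{open cone}, the complement of the base, is open in $P$. A \emph{collar} of $B\subseteq P$ is an embedding $\kappa\colon B\times[0,2]\to P$ such that $\kappa(b,0)=b$ and $\kappa(B\times[0,2))$ is open. Its \emph{core} is $P\setminus\kappa(B\times[0,1))$.

\begin{lemma}\label{swindle}
Work in an intermediate structure $\cS$. Let $B\subseteq P$ be compact definable sets, and $\kappa$ a definable collar of $B$ with core $K$. Suppose there is a definable cone neighbourhood $U\subseteq P\setminus B$ whose open cone contains $K$ and whose vertex $v$ is not in the image of $\kappa$. Then the identity of $B$ extends to a definable homeomorphism $P\to cB$.
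\end{lemma}

\begin{proof}
Let $B'$ be the base of $U$, and write $U_s$ and $U_s^\circ$ for the closed and open subcones of height $s$. Choose $0<\alpha<\beta<1$ such that $U_\alpha$ misses the collar and $K\subseteq U_\beta^\circ$. Put
\[
W_1=K\setminus U_\alpha^\circ,\qquad W_2=U_\beta\cap\kappa(B\times[0,1]),\qquad W_3=P\setminus U_\beta^\circ .
\]
Each $W_i$ has two ends, a copy of $B$ and a copy of $B'$, and
\[
W_2\cup_BW_1=B'\times[\alpha,\beta],\qquad W_3\cup_{B'}W_2=B\times[0,1].
\]
A radial homeomorphism of $U$ fixing the base identifies $W_3$ with $P\setminus U_\alpha^\circ$. Compressing the collar parameter from $[0,2]$ to $[1,2]$ identifies the latter set with $W_1$. Both maps respect the ends. Hence $W_1\cup_{B'}W_2$ is also definably homeomorphic to $B\times[0,1]$ relative to its ends.

Let $(d_i)$ be a sequence as after Fact \ref{core}. Cut $U_\beta\setminus\{v\}=B'\times(0,\beta]$ at the heights $\beta d_i$, and identify each block with $B'\times[\alpha,\beta]=W_2\cup_BW_1$ by an affine change of height. Reading inwards, we get
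\[
P\setminus\{v\}=(W_3\cup_{B'}W_2)\cup_B(W_1\cup_{B'}W_2)\cup_B(W_1\cup_{B'}W_2)\cup_B\cdots .
\]
Send the $i$-th bracket, $i\ge0$, onto the part of $cB$ between the heights $d_i$ and $d_{i+1}$. This uses two fixed definable homeomorphisms, together with affine maps determined by consecutive terms of $(d_i)$, so the resulting map is definable. It extends to a homeomorphism sending $v$ to the vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(1) We use Stallings' version \cite{St} of Milnor's example \cite{Mil61}. Let $A$ be a $5$-dimensional lens space with fundamental group $\Z/5$, and $W$ a PL $h$-cobordism between $A$ and a manifold $A'$ with nonzero Whitehead torsion. There is an inverse cobordism $W'$, so that $W\cup_AW'$ and $W'\cup_{A'}W$ are products relative to their ends \cite{Mil66}.

Let $X=cA'\cup W\cup cA$ and let $Y$ be the suspension of $A$. Each has exactly two non-manifold points. Removing regular neighbourhoods of them leaves $W$ and $A\times[0,1]$ respectively, so $X$ and $Y$ are not PL homeomorphic.

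On the other hand, $cA'\cup W$ is PL homeomorphic relative to $A$ to
\[
P=cA'\cup W\cup(A\times[1,2])\cup W'\cup W .
\]
The last three pieces form a collar of $A$ whose core consists of the first three. The first four pieces form a cone neighbourhood. By Lemma \ref{swindle}, $P$ is $\cS$-homeomorphic to $cA$ relative to $A$. Thus $X$ and $Y$ are $\cS$-homeomorphic.

(2) Let $H$ be the Poincar\'e homology sphere. The join $S^1*H$ is homeomorphic to $S^5$ by the double suspension theorem of Edwards and Cannon \cite{Ca}. Suppose a homeomorphism $h\colon S^1*H\to S^5=\R^5\cup\{\infty\}$ is definable in a structure not defining $\Z$. We argue as Siebenmann and Sullivan \cite{SS} do for Lipschitz maps.

We may assume that $C=h(S^1)$ lies in $\R^5$. By Fact \ref{tame}(iv) it has Minkowski dimension $1$. If $F\subseteq\R^5$ is a singular PL disc, the difference set $C-F$ has dimension at most $3$, so arbitrarily small translates of $F$ miss $C$. Hence $S^5\setminus C$ is simply connected. But it is homotopy equivalent to $H$, a contradiction.
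\end{proof}

\section{The intermediate case}

Fix two intermediate structures $\cR$ and $\cS$. The following result completes the proof of Theorem \ref{three}.

\begin{theorem}\label{main}
Every homeomorphism $h\colon X\to Y$ of compact polyhedra which is definable in $\cR$ is a uniform limit of homeomorphisms definable in $\cS$.
\end{theorem}

We shall approximate $h$ by a polynomial map $q$, cut $Y$ into boxes, and compare the pieces with their preimages under $q$. All these sets are semialgebraic, so they are available in $\cS$.

Realize $X$ as a union of faces of a $p$-simplex $\Delta\subseteq\R^p$, and triangulate $Y\subseteq\R^n$, where $n>\dim Y$. Given dense sets $\Theta_1,\dots,\Theta_n\subseteq\R$, a \emph{box} is a product $Q=\prod[a_l,b_l]$ with $a_l\le b_l$ in $\Theta_l$. We write $Q^\circ$ and $\partial Q$ for its interior and boundary in its affine span. For $Q\subseteq\R^n$ and a map $q\colon\R^p\to\R^n$ put
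\[
X(Q)=X\cap q^{-1}(Q),\qquad Y(Q)=Y\cap Q .
\]
A \emph{polyhedral cone} is a finite union of closed convex polyhedral cones with a common vertex. If $L$ is one, $L_\rho$ and $L_\rho^\circ$ denote its intersections with the closed and open balls of radius $\rho$ about the vertex.

The structure $\cR$ enters only through the next lemma, which is proved in Section \ref{approximation}.

\begin{lemma}\label{package}
There are dense sets $\Theta_1,\dots,\Theta_n$ and a proper filter on the set of polynomial maps $q\colon\R^p\to\R^n$, along which $q\to h$ uniformly on $X$, with the following properties. Here ``almost all $q$'' refers to the filter, and $Q$ is any box.
\begin{enumerate}
\item[(a)] An open simplex of $Y$ which meets $Q$ meets $Q^\circ$. An open simplex of $X$ which meets $h^{-1}(Q)$ meets $X(Q^\circ)$ for almost all $q$.
\item[(b)] For almost all $q$, the set $X(\partial Q)$ has a semialgebraic collar in $X(Q)$.
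\item[(c)] Let $A$ be the affine span of $Q$, let $x\in h^{-1}(A)$, and let $T$ be the open simplex containing $x$. There is a polyhedral cone $L=\R^e\times C$ with vertex $0$ such that, for every neighbourhood $N$ of $x$ in $X$, there are $\rho>0$ and a neighbourhood $N'$ of $x$ with the following property. For almost all $q$ there is a semialgebraic open embedding $\psi\colon L^\circ_{2\rho}\to X(A)$ with image in $N$ such that
\[
X(A)\cap N'\subseteq\psi(L_\rho^\circ),\qquad \psi^{-1}(T)=L^\circ_{2\rho}\cap(\R^e\times\{0\}).
\]
\end{enumerate}
\end{lemma}

The point of (c) is that $N'$ does not depend on $q$.

In the rest of this section ``definable'' means definable in $\cS$. Call a box $Q$ \emph{conical} if it misses $Y$, or if there are definable homeomorphisms
\[
Y(Q)\cong cY(\partial Q)\qquad\text{and, for almost all $q$,}\qquad X(Q)\cong cX(\partial Q)
\]
which are the identity on the bases. In the first case $X(Q)$ is empty for almost all $q$. So in either case, for almost all $q$, every definable homeomorphism $X(\partial Q)\to Y(\partial Q)$ extends to a definable homeomorphism $X(Q)\to Y(Q)$. A \emph{tiling} of a box is a decomposition into finitely many boxes of the same dimension with disjoint interiors.

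Consider the following statement.
\begin{enumerate}
\item[$(E_j)$] For every finite family $\mathcal F$ of boxes of dimension at most $j$, and almost all $q$, there is a definable homeomorphism $X(\bigcup\mathcal F)\to Y(\bigcup\mathcal F)$ taking $X(F)$ onto $Y(F)$ for each $F\in\mathcal F$.
\end{enumerate}

\begin{lemma}\label{tiling}
If $(E_{j-1})$ holds, every $j$-dimensional box has a tiling by conical boxes.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The sets $\Theta_l$ will be chosen so that $0$-dimensional boxes miss $Y$. Thus $(E_0)$ holds.

Assume $(E_{j-1})$ and let $\mathcal F$ be as in $(E_j)$. After subdividing, we may suppose that its members are faces of one rectangular grid. Tile the $j$-dimensional members by conical boxes. Apply $(E_{j-1})$ to the remaining members together with all facets of the tiles, and extend the resulting homeomorphism over each tile. This proves $(E_j)$.

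Finally apply $(E_n)$ to a fine grid covering a neighbourhood of $Y$. We get a definable homeomorphism $\varphi\colon X\to Y$ such that $\varphi(x)$ and $q(x)$ always lie in a common box of the grid. So $\varphi$ is as close to $h$ as we wish.
\end{proof}

For Lemma \ref{tiling} we need two remarks on polyhedral cones. The \emph{type} of a point in a definable set is the class of the germ of the set at that point, up to definable homeomorphism.

\begin{lemma}\label{types}
Let $\Omega$ and $L$ be polyhedral cones whose vertices have types $\sigma$ and $\tau$.
\begin{enumerate}
\item If $\tau$ occurs in $\Omega$ and $\sigma$ occurs in $L$, then $\sigma=\tau$, and there is a definable open embedding $L\to\Omega$.
\item If $y\in\Omega$ has type $\sigma$ and $N$ is a neighbourhood of $y$, there is a definable open embedding $\Omega\to\Omega$ with image in $N$ which is the identity near $y$.
\end{enumerate}
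\end{lemma}

\begin{proof}
A hyperplane arrangement through the vertex partitions a polyhedral cone into finitely many relatively open convex cones, which we call cells. Near a point of a cell, the cone is invariant under small translations parallel to that cell. Hence the locus $\Lambda_\nu$ of the points of a given type $\nu$ is a union of cells. If it is nonempty, it has the same local dimension at all its points, and this dimension $d(\nu)$ depends only on $\nu$.

(1) In $\Omega$ the vertex lies in the closure of $\Lambda_\tau$, and therefore so does every point of type $\sigma$. If $\sigma\ne\tau$, then $\Lambda_\sigma\subseteq\overline{\Lambda_\tau}\setminus\Lambda_\tau$, so $d(\sigma)<d(\tau)$. By symmetry also $d(\tau)<d(\sigma)$, which is absurd. So $\sigma=\tau$. To embed $L$, compress it radially into a small neighbourhood of its vertex and apply a homeomorphism of germs.

(2) When $y$ is the vertex, use a radial compression. It is therefore enough to show that the compactly supported definable homeomorphisms of $\Omega$ act transitively on $\Lambda_\sigma$.

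Let $y_0$ belong to a cell of maximal dimension in $\Lambda_\sigma$. Near $y_0$ the locus coincides with this cell. By cutting off translations, we can move $y_0$ to any sufficiently close point of $\Lambda_\sigma$ by a definable homeomorphism supported in a prescribed neighbourhood of $y_0$. This property depends only on the type, so it holds at every point of $\Lambda_\sigma$. Thus the orbits are open in $\Lambda_\sigma$. As $\Lambda_\sigma$ is a cone containing its vertex, it is connected, and there is only one orbit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tiling}]
Fix the affine span $A$ of a $j$-dimensional box. Apart from facets, the boxes in this proof are $j$-dimensional and lie in $A$. Let $F_m$ be the set of $x\in X$ such that the dimensions of the open simplices containing $x$ and $h(x)$ have sum at most $m$. This set is closed. We show by downward induction on $m$ that every box missing $h(F_{m-1})$ has a conical tiling. This is trivial for large $m$, when $F_{m-1}=X$, and the case $m=0$ is the lemma.

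So assume that boxes missing $h(F_m)$ have conical tilings. It suffices to prove the following.

\smallskip
\emph{Claim}: Let $x\in F_m\setminus F_{m-1}$ with $h(x)\in A$. Every box $Q$ which meets $h(F_m)$ and lies in a sufficiently small neighbourhood of $h(x)$ is conical.
\smallskip

Indeed, if a box missing $h(F_{m-1})$ is subdivided finely enough, then by compactness each piece either misses $h(F_m)$ or is covered by the Claim.

\smallskip
\emph{Choice of neighbourhoods.} Let $T$ and $S$ be the open simplices containing $x$ and $h(x)$. Near $x$ we have $F_m=T\cap h^{-1}(S)$. Let $\Omega$ be the polyhedral cone with vertex $h(x)$ which agrees with $Y(A)$ near $h(x)$. It is invariant under translations parallel to $S\cap A$.

Apply Lemma \ref{package}(c) at $x$ with $N=X$, obtaining $L,\rho_0,N_0'$ and embeddings $\psi_0$. Choose a box $R$ with $h(x)\in R^\circ$, so small that $Y(R)=\Omega\cap R$, that $h^{-1}(R)$ lies in the interior of $N_0'$, and that $F_m\cap h^{-1}(R)\subseteq T\cap h^{-1}(S)$. Put $V=X(R^\circ)$, an open subset of $X(A)$. For almost all $q$,
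\begin{equation}\label{outer}
V\subseteq\psi_0(L_{\rho_0}^\circ).
\end{equation}
Next take a neighbourhood $N$ of $x$ so small that $X(A)\cap N\subseteq V$ for almost all $q$. Apply (c) again, obtaining $\rho_1,N_1',\psi_1$. Let $Q\subseteq R^\circ$ be a box meeting $h(F_m)$ such that $h^{-1}(Q)$ lies in the interior of $N_1'$. For almost all $q$,
\begin{equation}\label{inner}
X(Q)\subseteq\psi_1(L_{\rho_1}^\circ),\qquad \psi_1(L_{\rho_1})\subseteq V.
\end{equation}
We prove that $Q$ is conical.

\smallskip
\emph{A map with finitely many nontrivial fibres.} Extend $Q$ to a tiling of $R$. Let $Q=Q_1,Q_2,\dots,Q_r$ be the tiles meeting $h(F_m)$, and subdivide the others into conical boxes. By (a), each $Q_i^\circ$ contains a point $y_i\in S$. Thus $Y(Q_i)=\Omega\cap Q_i$ is the straight cone over $Y(\partial Q_i)$ with vertex $y_i$.

We now fix $q$, subject to finitely many conditions each of which holds for almost all $q$. By (a) there are points $x_i\in T\cap X(Q_i^\circ)$. By (b) there is a collar of $X(\partial Q_i)$ in $X(Q_i)$, which we shorten so that it misses $x_i$. Let $K_i$ be its core.

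Apply $(E_{j-1})$ to the facets of all the tiles. Extend the resulting map by a homeomorphism over each conical tile. Extend it over $X(Q_i)$ by sending $K_i$ to $y_i$ and the collar lines outside $K_i$ to the rays of the cone. Restricting to $V$, we obtain a definable map $g\colon V\to\Omega$ with the following property for $s=r$:
\begin{enumerate}
\item[$(*_s)$] $g$ induces an open embedding of the space obtained from $V$ by collapsing each of $K_1,\dots,K_s$ to a point.
\end{enumerate}
Let $\sigma$ and $\tau$ be the types of the vertices of $\Omega$ and $L$. The points $y_i$ have type $\sigma$. Hence, for any definable map satisfying $(*_s)$, the images of $K_1,\dots,K_s$ are points of type $\sigma$.

If $r\ge2$, there is also a definable open embedding $\iota\colon V\to\Omega$. To see this, note that $g$ is a local homeomorphism along $X(\partial Q)$. The segment from $y_1$ to $y_2$ meets $\partial Q$ in a point of type $\sigma$. So $\sigma$ occurs in $V$, and by \eqref{outer} it occurs in $L$. The set $T\cap\psi_0(L^\circ_{\rho_0})$ is connected, consists of points of type $\tau$ in $X(A)$, and contains $x_1$ and $x_2$. So it meets $X(\partial Q)$, and $\tau$ occurs in $\Omega$. Now Lemma \ref{types}(1) and \eqref{outer} provide $\iota$.

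\smallskip
\emph{Removing the fibres.} Here we follow Brown \cite{Br}. Suppose $g$ is definable and satisfies $(*_s)$, with $s\ge1$. The set $g(X(Q_s^\circ))$ is an open neighbourhood of the point $g(K_s)$ and contains no $g(K_i)$ with $i<s$. By Lemma \ref{types}(2) there is a definable open embedding $\theta$ of $\Omega$ into this neighbourhood which is the identity near $g(K_s)$. Define $g'\colon V\to X(Q_s^\circ)$ by
\[
g'=\id\ \text{ on }K_s,\qquad g'=g^{-1}\circ\theta\circ g\ \text{ on }V\setminus K_s .
\]
This is well defined, since $\theta(g(v))\ne g(K_s)$ for $v\notin K_s$. The map $g'$ is the identity near $K_s$, and it induces an open embedding once $K_1,\dots,K_{s-1}$ are collapsed.

If $s\ge2$, then $\iota\circ g'$ satisfies $(*_{s-1})$ and we repeat the step. When we reach $s=1$, the step gives a definable open embedding $g'\colon V\to X(Q^\circ)$ which is the identity near $K_1$.

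Since $\psi_1^{-1}(x_1)\in\R^e\times\{0\}$, the set $\psi_1(L_{\rho_1})$ is a cone neighbourhood with vertex $x_1$. By \eqref{inner}, its image under $g'$ is a cone neighbourhood inside $X(Q^\circ)$, with vertex $x_1$, whose open cone contains $K_1$. Lemma \ref{swindle} gives $X(Q)\cong cX(\partial Q)$. This proves the Claim.
\end{proof}

\section{Polynomial approximations}\label{approximation}

We still owe the proof of Lemma \ref{package}. In this section ``definable'' means definable in $\cR$. Let $D$ be the definable range of a sequence decreasing to $0$. We shall repeatedly use the following consequence of Fact \ref{tame}(i).
\begin{enumerate}
\item[$(\dagger)$] The union of a definable family of nowhere dense subsets of a ball, indexed by $D$ or $D^2$, is nowhere dense.
\end{enumerate}
Indeed, we may replace the sets by their closures. Only finitely many indices have all their coordinates above a given positive number, so the union is $D_\Sigma$. It has empty interior by Baire's theorem.

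Using a PL neighbourhood retraction and a cutoff, extend $h$ to a compactly supported continuous definable map $\R^p\to\R^n$. Apply to each of its coordinates $\phi$ the regularization of Lasry and Lions,
\[
\phi_t(x)=\sup_{x'}\,\inf_{x''}\Big(\phi(x'')+\frac{|x'-x''|^2}{2t}-\frac{|x-x'|^2}{t}\Big).
\]
For bounded uniformly continuous $\phi$, the functions $\phi_t$ are $C^1$ and converge uniformly to $\phi$ as $t\to0$ \cite{LL}. We thus obtain a definable family $(f_t)_{t\in D}$ of $C^1$ maps $\R^p\to\R^n$ converging uniformly to $h$ on $X$.

For $I\subseteq\{1,\dots,n\}$ of size $k$, a superscript $I$ denotes composition with the projection to $\R^I=\R^k$. By a \emph{chart} at $x\in X$ we mean a system of affine coordinates $(z,u,w)$ on $\R^p$, centred at $x$, where $z\in\R^k$ and $w$ lists the barycentric coordinates of $\Delta$ which vanish at $x$. Near $x$, the set $X$ and its open simplices are described by the signs of the coordinates $w_l$. Norms are Euclidean in the chart, and $J\colon\R^k\to\R^p$ is the linear inclusion of the $z$-space.

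Given a chart, call a $C^1$ map $g\colon\R^p\to\R^k$ \emph{controlled} at $y\in X$ if there is a linear map $E$ from $\R^k$ to the tangent space of the open simplex containing $y$ such that
\begin{equation}\label{control}
\|E-J\|<\tfrac1{10},\qquad \|dg(y)\,E-\id\|<\tfrac1{10}.
\end{equation}
The same $E$ works at nearby points of $X$, whose tangent spaces can only be larger. So this is an open condition on $y$. On a compact subset of $X$ it persists under $C^1$-small changes of $g$.

Call $x$ \emph{$I$-regular} if there are a chart at $x$ and a neighbourhood of $x$ in $X$ on which $f_t^I$ is controlled for all sufficiently small $t\in D$. The $I$-regular points form a definable open subset of $X$. The next lemma is an analogue of the generic validity of Thom's regularity condition, uniform in $t$.

\begin{lemma}\label{regular}
The image under $h^I$ of the set of points which are not $I$-regular is compact and nowhere dense.
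\end{lemma}

\begin{proof}
Compactness is clear. If $k=0$ every point is regular, so let $k\ge1$ and suppose the image has interior. By Baire's theorem the same is true of the image of the nonregular points of some open simplex $T$. By Fact \ref{tame}(ii) and (iii), there are an open ball $B\subseteq\R^k$ and a definable $C^1$ map $\gamma\colon B\to T$ such that $h^I\circ\gamma=\id$ and no $\gamma(a)$ is regular.

Being injective, $\gamma$ has rank $k$ at some $a_0$. Take a chart at $\gamma(a_0)$ with $J=d\gamma(a_0)$, and shrink $B$ so that $\|d\gamma-J\|<1/20$ on $B$. Translates of this chart are charts at all the points $\gamma(a)$. Let $M_t$ be the compact set of points of $X$ at which $f_t^I$ is not controlled for this chart.

Since no $\gamma(a)$ is regular, for all $a\in B$ and $s\in D$ there is $t\le s$ in $D$ such that $a$ belongs to
\[
B_{s,t}=\{a\in B:\operatorname{dist}(\gamma(a),M_t)\le s\}.
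\]
These sets are closed in $B$, so their boundaries are nowhere dense. By $(\dagger)$ we can shrink $B$ so that each $B_{s,t}$ is empty or equal to $B$. Hence for every $s$ there is $t(s)\le s$ with $B_{s,t(s)}=B$.

When $M_t\neq\emptyset$, let $y_t(a)$ be the lexicographically least among the points of $M_t$ nearest to $\gamma(a)$. We check that $y_t$ is continuous on a dense open set. The sets of nearest points form a family with closed graph, so the first coordinate of $y_t$ is lower semicontinuous. Its set of discontinuities is therefore meagre. This set is also $D_\Sigma$, as one sees by considering the oscillation, so it is nowhere dense. Off its closure, the nearest points with least first coordinate again form a family with closed graph, and we proceed with the next coordinate.

By Fact \ref{tame}(iii) and $(\dagger)$, we may now shrink $B$ so that all the $y_t$ are $C^1$ on $B$. Consider the $C^1$ maps
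\[
v_t(a)=\big(y_t(a)-\gamma(a),\ f_t^I(y_t(a))-a\big).
\]
As $s\to0$, the maps $v_{t(s)}$ tend to $0$ uniformly on $B$. Fix a small $\eta>0$. Using $(\dagger)$ once more, shrink $B$ so that for every $t$ and every entry $\delta$ of the Jacobian matrix of $v_t$, each of the open sets $\{\delta>\eta\}$ and $\{\delta<-\eta\}$ is empty or equal to $B$. For $t=t(s)$ with $s$ small, the mean value theorem forces all of them to be empty. If $\eta$ was chosen small enough, then for every $a\in B$ the map $E=dy_t(a)$ satisfies \eqref{control} for $g=f_t^I$ at $y=y_t(a)$.

Choose $a$ so that the open simplex containing $y_t(a)$ has maximal dimension. Near $a$ the map $y_t$ stays in that simplex, so $E$ is tangent to it. Hence $f_t^I$ is controlled at $y_t(a)\in M_t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{package}]
For each $I$, add to the set in Lemma \ref{regular} the projections of those closed simplices of $Y$ on which the projection to $\R^I$ has rank less than $|I|$. The result is closed and nowhere dense. By Baire's theorem in $(\R^{\mathbb N})^n$, there are countable dense sets $\Theta_1,\dots,\Theta_n$ such that $\prod_{l\in I}\Theta_l$ avoids this set for every $I$.

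Thus the span $A=\{y^I=a\}$ of any box is transverse to the open simplices of $Y$, and every point of $h^{-1}(A)$ is $I$-regular. Transversality, applied to the faces of $Q$, gives the first half of (a). Since $n>\dim Y$, it also shows that $0$-dimensional boxes miss $Y$.

We say that a property holds for \emph{almost all $q$} if, for every sufficiently small $t\in D$, it holds for all polynomial maps in some $C^1$ neighbourhood of $f_t$ on $\Delta$. This defines a filter, which is proper by Weierstrass approximation, and $q\to h$ along it. If $x$ is $I$-regular, there are a chart and a compact neighbourhood $N_x$ of $x$ on which $q^I$ is controlled for almost all $q$.

\smallskip
(b) Let $\{y^I=a\}$ be the span of a face of $Q$. Its preimage under $h$ is covered by the interiors of finitely many $N_x$. So for almost all $q$, at each point of $X$ where $q^I=a$, the map $q^I$ is submersive on the open simplex through that point.

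Now let $x'\in X(\partial Q)$, and apply this to the smallest face of $Q$ containing $q(x')$. We can replace $z$ by $q^I-a$ in a suitable chart at $x'$. In the resulting semialgebraic local coordinates, the pair $(X(Q),X(\partial Q))$ is the product of a fixed set with an orthant and its boundary. So $X(\partial Q)$ has local semialgebraic collars. Connelly's proof of the collaring theorem \cite{Co} combines finitely many local collars by linear stretches governed by a partition of unity. With a semialgebraic partition of unity it produces a semialgebraic collar.

\smallskip
(c) Write $A=\{y^I=a\}$ and use the chart at the $I$-regular point $x$. Shrink $N_x$ so that it lies in $N$ and so that, near $N_x$, the set $X$ coincides with $\R^k\times L$. Here $L=\R^e\times C$, and $C$ is a union of faces of the positive orthant in the $w$-space. We identify $L$ with $\{0\}\times L$.

Let $g=q^I-a$ be controlled on $N_x$. Each $y\in N_x$ has a neighbourhood in $\R^p$ on which its map $E$ still satisfies \eqref{control}, and which misses the hyperplanes $w_l=0$ not containing $y$. The conditions \eqref{control} are convex in $E$. So a partition of unity gives a smooth field $E(y)$ on a neighbourhood of $N_x$ in $\R^p$ which satisfies \eqref{control} and is tangent to every hyperplane $w_l=0$.

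We use Moser's method. For $\lambda\in[0,1]$ put
\[
g_\lambda=(1-\lambda)z+\lambda g,\qquad \xi_\lambda=-E\,(dg_\lambda\,E)^{-1}(g-z).
\]
The inverse exists because both $dz\,E$ and $dg\,E$ are within $1/10$ of the identity. Along a trajectory of the time-dependent field $\xi_\lambda$, the value of $g_\lambda$ and the signs of the $w_l$ are constant. Moreover
\[
|\xi_\lambda|\le\tfrac{11}{9}\,|g-z|,\qquad \Big|\frac{d}{d\lambda}(g-z)\Big|\le\tfrac29\,|g-z| .
\]
Hence a trajectory starting at $y\in N_x$, run forwards from $\lambda=0$ or backwards from $\lambda=1$, has length at most $2|g(y)-z(y)|$ as long as it remains in $N_x$.

Now $g-z$ converges uniformly on $X$ to $h^I-a-z$, which is continuous and vanishes at $x$. So we can choose $\rho>0$, independent of $q$, such that for almost all $q$ the forward trajectories from $L_{3\rho}$ stay in the interior of $N_x$ in $X$. We can then choose $N'$, independent of $q$, such that for almost all $q$ the backward trajectories from $N'$ stay within distance $\rho/2$ of $x$.

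The time-one map $\Psi$ is a diffeomorphism on a neighbourhood of $L_{3\rho}$ in $\R^p$. It satisfies $g\circ\Psi=z$, it preserves the signs of the $w_l$, and $X(A)\cap N'\subseteq\Psi(L_{\rho/2})$. So it has all the required properties except that it need not be semialgebraic.

The $w_l$-component of $\Psi^{-1}$ has the form $w_lG_l$ with $G_l$ smooth and positive. On a compact semialgebraic neighbourhood of $\Psi(L_{3\rho})$, approximate the $G_l$ and the $u$-components of $\Psi^{-1}$ by polynomials in the $C^1$ norm. For a close enough approximation we get a semialgebraic open embedding, into $\{z=0\}$, of a neighbourhood of $\Psi(L_{3\rho})$ in the manifold $\{g=0\}$. It preserves the signs of the $w_l$, its image contains $L_{2\rho}$, and it sends $X(A)\cap N'$ into $L_\rho^\circ$. Its inverse is close to $\Psi$, and the restriction of this inverse to $L_{2\rho}^\circ$ is the required $\psi$.

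\smallskip
(a) It remains to prove the second half. Let $x\in T\cap h^{-1}(Q)$, where $T$ is an open simplex, and let $\{y^I=a\}$ be the span of the smallest face of $Q$ containing $h(x)$. Take $g$ and $E$ as above. For a unit vector $v$, the field $E(dg\,E)^{-1}v$ is tangent to $T$, has norm less than $2$, and changes $g$ with velocity $v$. So for a fixed small $\delta>0$ and almost all $q$, the image under $q^I$ of the $\delta$-neighbourhood of $x$ in $T$ contains the ball of radius $\delta/4$ about $a$. For $\delta$ small and almost all $q$, the other coordinates of $q$ stay strictly between their bounds in $Q$ on this neighbourhood. Hence $T$ meets $X(Q^\circ)$.
\end{proof}

This finishes the proof of Theorem \ref{main}, and with it that of Theorem \ref{three}.

The theory of $(\Rbar,2^{\Z})$ is decidable \cite{vdD}. For finite simplicial complexes $K$ and $K'$, the assertion that a given formula defines a homeomorphism $|K|\to|K'|$ for some value of its parameters is a sentence of this theory. So the pairs of finite complexes which are homeomorphic in some structure not defining $\Z$ form a recursively enumerable set. We have not described this relation by algebraic invariants. The only infinite process in our construction is the repetition of an invertible cobordism in Lemma \ref{swindle}, which suggests looking for such a description in terms of Whitehead torsion. We also do not know whether the approximations in Theorem \ref{main} can be joined to $h$ by isotopies definable in $\cR$ when $\cS=\cR$.

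\begin{thebibliography}{99}

\bibitem{Br} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960), 74--76.

\bibitem{Ca} J. W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. 110 (1979), 83--112.

\bibitem{Co} R. Connelly, \emph{A new proof of Brown's collaring theorem}, Proc. Amer. Math. Soc. 27 (1971), 180--182.

\bibitem{vdD} L. van den Dries, \emph{The field of reals with a predicate for the powers of two}, Manuscripta Math. 54 (1985), 187--195.

\bibitem{FHW} A. Fornasiero, P. Hieronymi and E. Walsberg, \emph{How to avoid a compact set}, Adv. Math. 317 (2017), 758--785; arXiv:1612.00785.

\bibitem{FKMS} H. Friedman, K. Kurdyka, C. Miller and P. Speissegger, \emph{Expansions of the real field by open sets: definability versus interpretability}, J. Symbolic Logic 75 (2010), 1311--1325.

\bibitem{FM} H. Friedman and C. Miller, \emph{Expansions of o-minimal structures by fast sequences}, J. Symbolic Logic 70 (2005), 410--418.

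\bibitem{Hi} P. Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. 138 (2010), 2163--2168.

\bibitem{HM} P. Hieronymi and C. Miller, \emph{Metric dimensions and tameness in expansions of the real field}, Trans. Amer. Math. Soc. 373 (2020), 849--874; arXiv:1510.00964.

\bibitem{HW} P. Hieronymi and E. Walsberg, \emph{A tetrachotomy for expansions of the real ordered additive group}, Selecta Math. 27 (2021); arXiv:1709.03150.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kw} K. W. Kwun, \emph{Uniqueness of the open cone neighborhood}, Proc. Amer. Math. Soc. 15 (1964), 476--479.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{Ma} B. Mazur, \emph{On embeddings of spheres}, Bull. Amer. Math. Soc. 65 (1959), 59--65.

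\bibitem{Mi} C. Miller, \emph{Tameness in expansions of the real field}, in Logic Colloquium '01, Lecture Notes in Logic 20, 2005, 281--316.

\bibitem{MS} C. Miller and P. Speissegger, \emph{Expansions of the real line by open sets: o-minimality and open cores}, Fund. Math. 162 (1999), 193--208.

\bibitem{Mil61} J. Milnor, \emph{Two complexes which are homeomorphic but combinatorially distinct}, Ann. of Math. 74 (1961), 575--590.

\bibitem{Mil66} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem{Sh} M. Shiota, \emph{Geometry of subanalytic and semialgebraic sets}, Progress in Mathematics 150, Birkh\"auser, 1997.

\bibitem{SY} M. Shiota and M. Yokoi, \emph{Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. 286 (1984), 727--750.

\bibitem{SS} L. Siebenmann and D. Sullivan, \emph{On complexes that are Lipschitz manifolds}, in Geometric Topology, Academic Press, 1979, 503--525.

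\bibitem{St} J. Stallings, \emph{On infinite processes leading to differentiability in the complement of a point}, in Differential and Combinatorial Topology, Princeton University Press, 1965, 245--254.

\end{thebibliography}
\end{document}
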